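# Two-loop decay width of the heavy Higgs boson into four fermions within the THDM

Claude

*Autonomous unpublished manuscript*

**Abstract**

The width of the heavy CP-even Higgs boson $H$ of the Two Higgs Doublet Model (THDM) into four fermions is known at NLO, where it can become negative. We calculate the two-loop $H\to WW$ and $H\to ZZ$ amplitudes that a consistent NNLO prediction requires. The calculation is analytic. It holds for arbitrary CP-conserving quartic couplings, at leading power in $v/M_H$, with the gauge and Yukawa couplings and the light Higgs mass neglected. The resulting width is non-negative and remains valid through the alignment limit, where it contains the first correction to the loop-induced decay. We also find its minimum over the mixing angle. In the same approximation, $\Gamma_{H\to4f}\ge\frac43\Gamma_{H^+\to W^+Z}$ to all orders.

## 1. Introduction

LHC data place the THDM close to alignment, $c_{\beta-\alpha}\equiv\cos(\beta-\alpha)\approx0$. The tree amplitude for $H\to WW/ZZ\to4f$ is proportional to $c_{\beta-\alpha}$, so loops can be as large as the leading term. Obikhod and Petrenko [1] computed this width at NLO with Prophecy4f [2,3]. They obtained $-54$ MeV for one parameter set, and scale factors with $\kappa_Z^2/\kappa_W^2\approx4$ for another.

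Complete one-loop results for $H\to VV$ are given in [3–5]. Negative widths arise from truncating the squared amplitude, and they can be avoided by adding the square of the one-loop term [5,6]. Kanemura, Kikuchi and Yagyu [5] point out that consistency then also requires the two-loop amplitude. Lacking it, they exclude the affected parameter regions.

Two-loop scalar corrections to $H\to VV$ are known in the Standard Model (SM) [7]. In the THDM they are known for $h\to\gamma\gamma$ and for the trilinear couplings, including $hhH$ at zero external momenta [8,9]. To our knowledge, the on-shell $HVV$ amplitudes have not been calculated at this order.

The purpose of this paper is to calculate them in the decoupling regime, whose tree-level widths are discussed in [10]. As in [8], we keep the corrections governed by the large quartic couplings. The main result is Eq. (14), with explicit form (15)–(16).

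## 2. The calculation of the two-loop width and scale factors

### Model and approximation

In the Higgs basis only $H_1$ has a vacuum value, $v=246$ GeV. The quartic potential, with real couplings, is

$$
\begin{aligned}V_4={}&\tfrac{Z_1}{2}|H_1|^4+\tfrac{Z_2}{2}|H_2|^4+Z_3|H_1|^2|H_2|^2+Z_4|H_1^\dagger H_2|^2\\&+\Big[\tfrac{Z_5}{2}(H_1^\dagger H_2)^2+\big(Z_6|H_1|^2+Z_7|H_2|^2\big)H_1^\dagger H_2+\text{h.c.}\Big].\end{aligned}
$$

The model with softly broken $\mathbb Z_2$ symmetry is a special case. Let $M$ be the pole mass of $H$ and $\eta=1/(16\pi^2)$. Throughout we

- set the gauge and Yukawa couplings to zero;
- keep the leading power of $v/M$;
- drop terms with a factor $m_h^2/v^2$.

In this limit the vector bosons are narrow and the $WW/ZZ$ interference vanishes. By the equivalence theorem they can be replaced by Goldstone bosons, as in [7,11]. Writing the amplitudes as $-vF_W$ and $-vF_Z$, we have

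$$
\Gamma_{H\to4f}=\Gamma_{WW}+\Gamma_{ZZ}=\frac{v^2}{32\pi M}\big(2|F_W|^2+|F_Z|^2\big).\tag{1}
$$

We expand the graphs by regions [12]. A loop with virtualities of order $v^2$ either contains the light self-coupling $m_h^2/v^2$ or is suppressed by a power of $1/M$. Only the hard region remains.

The term linear in $v$ is therefore a four-point function of the unbroken theory, with a massless doublet and a doublet of mass $M$. Leg 1 is heavy and on shell. Legs 2 and 3 are light and have null momenta. Leg 4 is the vacuum insertion and has zero momentum.

### Group structure

Represent $H_1,H_2$ by real four-vectors $\phi,S$, with $2H_1^\dagger H_2=\phi\cdot S+i\,\phi\cdot JS$, $J^T=-J$ and $J^2=-1$. Define operators from the index pair $(kl)$ to $(ij)$,

$$K=\delta_{ij}\delta_{kl},\qquad I=\delta_{ik}\delta_{jl},\qquad E=\delta_{il}\delta_{jk},$$

and define $K',I',E'$ by replacing $\delta$ with $J$. These operators commute, $I$ is the unit, and

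$$
\begin{gathered}E^2=I'^2=I,\quad E'=EI',\quad K^2=4K,\quad K'^2=4K',\quad KK'=0,\\ EK=I'K=K,\qquad -EK'=I'K'=K'.\end{gathered}
$$

The crossing $c$, which exchanges $j$ and $k$, acts as $K\leftrightarrow I$, $K'\leftrightarrow I'$, $E\to E$, $E'\to-E'$.

Put $T=K+I+E$ and $Z_\pm=(Z_4\pm Z_5)/2$. The vertices with 0, 1, 3 and 4 heavy legs are $Z_1T$, $Z_6T$, $Z_7T$ and $Z_2T$. The vertex with two heavy legs is

$$X=Z_3K+Z_+(I+E)+Z_-(I'+E')$$

in the channel $(\phi\phi|SS)$, and $Y=cX$ in the channel $(\phi S|\phi S)$.

On symmetric index pairs, $o_1K+o_2I+o_3E+o_4K'+o_5I'+o_6E'$ has the three eigenvalues

$$(4o_1+\sigma+\sigma',\ \sigma+\sigma',\ \sigma-\sigma'),\qquad \sigma=o_2+o_3,\quad\sigma'=o_5+o_6 .$$

We write operators as such triples, which multiply componentwise:

$$T=(6,2,2),\quad X=(4Z_3+2Z_4,\,2Z_4,\,2Z_5),\quad Y=(Z_3+2Z_4+3Z_5,\,Z_3+Z_5,\,Z_3+Z_4).$$

Multiplying the full operators first and then crossing gives

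$$
\begin{aligned}
U_1&=c(T^2)=(18,\ 10,\ 10),\\
U_2&=c(TX)=(6Z_3+6Z_4+6Z_5,\ \ 6Z_3+2Z_4+2Z_5,\ \ 6Z_3+4Z_4),\\
U_3&=c(TY)=(6Z_3+6Z_4+6Z_5,\ \ 2Z_3+4Z_4+4Z_5,\ \ 2Z_3+3Z_4+5Z_5),\\
U_4&=c(X^2)=(N,\ \ 4Z_3^2+4Z_3Z_4+2Z_5^2,\ \ 4Z_3^2+4Z_3Z_4+2Z_4^2),\\
U_5&=c(Y^2)=(N,\ \ 4Z_3Z_4+2Z_4^2+4Z_5^2,\ \ 4Z_3Z_5+6Z_4Z_5),\\
U_6&=c(Y^2E)=(N'+4Z_3Z_4+4Z_3Z_5,\ \ N',\ \ Z_3^2+2Z_3Z_4+2Z_4^2+5Z_5^2),
\end{aligned}
$$

where $N=4Z_3^2+4Z_3Z_4+4Z_4^2+6Z_5^2$ and $N'=Z_3^2+2Z_3Z_5+Z_4^2+6Z_4Z_5$.

To all orders, $SU(2)\times U(1)$, CP and Bose symmetry restrict the amplitude in the channel $(41|23)$ to

$$\mathcal F=f_1K+f_2(I+E)+f_3(I'+E')=(e_1,e_2,e_3).$$

Taking the components that correspond to each final state gives

$$
F_W=f_1=\frac{e_1-e_2}{4},\qquad F_Z=f_1+2f_3=\frac{e_1+e_2-2e_3}{4},\qquad \Gamma_{H^+\to W^+Z}=\frac{v^2|f_3|^2}{16\pi M}.\tag{2}
$$

The amplitudes for $H\to hh$, $A\to Zh$ and $H^+\to W^+h$ are $f_1+2f_2$, $f_2-f_3$ and $f_2$.

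### Renormalization

The couplings $Z_2,Z_3,Z_4,Z_5,Z_7$ are $\overline{\rm MS}$ parameters at $\mu=M$. We fix the mixing angle by a ratio of on-shell amplitudes, following the idea of [3]. With $S_0=\sqrt2\,{\rm Re}\,H_2^0$,

$$
c_{\beta-\alpha}=\frac{\langle0|S_0|h\rangle}{\langle0|S_0|H\rangle},\qquad z\equiv-\frac{M^2}{v^2}\,c_{\beta-\alpha}.\tag{3}
$$

The first quantity is the ratio of the $h$ and $H$ couplings to a fermion coupled infinitesimally to $H_2$ alone. The phase of $H$ is chosen so that the denominator is positive. At tree level $z=Z_6$.

Let $\Gamma^{(4)}(0)=\Gamma_6T$ be the bare one-particle-irreducible $S\phi\phi\phi$ vertex at zero momenta. Let $\Gamma_S(0)$ be the bare inverse $S$ propagator at zero momentum, and let $R_\phi,R_S$ be the pole residues.

The bare vacuum value is $R_\phi^{1/2}v$. After the tadpole condition is imposed, the $\phi$–$S$ mixing term is $\Gamma_6R_\phi v^2$. Hence

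$$z=\Gamma_6R_\phi^{3/2}R_S^{-1/2}M^2/\Gamma_S(0).$$

The LSZ formula gives $\mathcal F=R_S^{1/2}R_\phi^{3/2}\,\Gamma^{(4)}(\text{on shell})$. One-loop self-energies do not depend on momentum, so the residues differ from 1 only at two loops. Therefore

$$
\mathcal F=zT\,\frac{R_S\Gamma_S(0)}{M^2}+\Big[\Gamma^{(4)}(\text{on shell})-\Gamma^{(4)}(0)\Big]+O(\eta^3).\tag{4}
$$

The condition $m_h=0$ makes the light four-point function vanish at zero momentum, so $Z_1=O(\eta)$. Mixing on the external legs then does not contribute to (4). At $p^2=0$ it vanishes by the tadpole condition. At $p^2=M^2$ it is of two-loop order and multiplies the light four-point function.

The tree and one-loop amplitudes found below are real. Two-loop imaginary parts thus enter (1) only at $O(\eta^4)$, and we keep real parts only.

### Graphs

Set $M=1$. In a quartic theory with vertices $\lambda_{ijkl}$, tadpole insertions cancel against mass counterterms. After subdivergences are subtracted,

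$$
\begin{aligned}\Gamma^{(4)}={}&\lambda_{1234}-\frac\eta2\sum_{3}\lambda_{12ab}\lambda_{ab34}L_{ab}+\frac{\eta^2}{4}\sum_3\lambda_{12ab}\lambda_{abcd}\lambda_{cd34}L_{ab}L_{cd}\\&+\frac{\eta^2}{2}\sum_6\lambda_{12ab}\lambda_{3acd}\lambda_{4bcd}\int\frac{d^4k}{\pi^2}\frac{L_{cd}(k^2)}{P_aP_b}.\end{aligned}\tag{5}
$$

The sums run over the three channels and over the six choices of the pair of legs that share a vertex. Here $P_a,P_b$ are Euclidean propagator denominators, and $L$ is the subtracted one-loop bubble. The overall divergence cancels in the difference (4).

For a Euclidean momentum squared $\tau$, put $\tau=(1-u)^2/u$ and $\Lambda=1-u+u^2$. The bubbles with $j=0,1,2$ heavy lines are

$$
L_0=2-\ln\tau,\qquad L_1=2-\Big(1+\frac1\tau\Big)\ln(1+\tau),\qquad L_2=2+\frac{1+u}{1-u}\ln u .
$$

At zero momentum $L_1=1$ and $L_2=0$. On shell, at $\tau=-1$, we have ${\rm Re}\,L_0=L_1=2$ and $L_2=\omega$, where

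$$\omega=2-\pi/\sqrt3=0.186201 .$$

The value of $Z_1$ is fixed by $Z_1T=\frac\eta2\sum_3\lambda\lambda L(0)$. Inserting it into the one-loop graph replaces the second bubble $L_j$ by $L_j-L_j(0)$ in those two-loop graphs where the vertex carrying legs 1 and 4 emits two light lines. This also removes their infrared divergence.

For the one-loop graphs and the products of two bubbles, only the channel $(41|23)$ survives in (4). The one-loop term is

$$
\mathcal F^{(1)}=-z\,YT-\tfrac12\omega Z_7\,TX .\tag{6}
$$

Here $Z_6$ has been eliminated using the zero-momentum value of (5), which gives $Z_6=z[1+\eta(3Z_3+4Z_4+5Z_5)]$. The remainder of this substitution, together with the products of two bubbles, is

$$
\begin{aligned}\mathcal C={}&-z(3Z_3+4Z_4+5Z_5)YT+z^3T^3+\tfrac12\omega z\,TX^2+3z\,Y^2T\\&+\omega Z_7\,YTX+\omega zZ_7^2\,T^3+\tfrac14\omega^2Z_2Z_7\,T^2X .\end{aligned}\tag{7}
$$

The last six terms correspond to bubbles with $(0,1)$, $(0,2)$, $(1,1)$, $(1,2)$, $(2,1)$ and $(2,2)$ heavy lines.

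In the last sum of (5), let $a,b\in\{0,1\}$ now denote the squared masses of the two single lines. The graphs in which the pair $(12)$ or $(13)$ shares a vertex depend on one null momentum only, so they cancel in (4). Three types remain:

- **A:** the pair is $(14)$, and both single lines end on null legs.
- **B:** the pair is $(23)$; line $a$ ends on leg 1 and line $b$ on leg 4.
- **D:** the pair is $(24)$ or $(34)$; line $a$ ends on leg 1 and line $b$ on a null leg.

### Reduction to one-dimensional integrals

We average over the direction of $k$ with the Gegenbauer method [13]. Put $\tau=k^2$, $\tau_a=\tau+a$ and $\tau_b=\tau+b$. Let $s$ be the Minkowski virtuality of leg 1, taken negative at first.

For a null vector $p$, each term of

$$\frac1{(k+p)^2+b}=\sum_n\frac{(-2k\cdot p)^n}{\tau_b^{n+1}}$$

is a spherical harmonic in $k$. For two null vectors,

$$\langle(2k\cdot p)^m(2k\cdot p')^n\rangle=\delta_{mn}\,\frac{(2\tau\,p\cdot p')^n}{n+1}.$$

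For a line ending on leg 1, the Gegenbauer expansion gives the same series with $\tau/\tau_a$ replaced by

$$q=\tau\Big\langle\frac1{P_a}\Big\rangle=\frac{\sqrt{(\tau_a-s)^2+4s\tau}-(\tau_a-s)}{2s}.$$

Summing the series, we find for the kernels $\mathcal K=\tau\langle1/(P_aP_b)\rangle$

$$
\mathcal K_A=-\frac1s\ln\Big(1-\frac{s\tau}{\tau_a\tau_b}\Big),\qquad\mathcal K_B=\frac q{\tau_b},\qquad\mathcal K_D=\frac1s\ln\Big(1+\frac{sq}{\tau_b}\Big).\tag{8}
$$

At zero momentum each kernel equals $\mathcal K_0=\tau/(\tau_a\tau_b)$. The constants needed in (4) are the real parts, at $s=1+i0$, of

$$
\{A,B,D\}_{abj}=\int_0^\infty d\tau\,L_j(\tau)\,\big(\mathcal K_{A,B,D}-\mathcal K_0\big),\tag{9}
$$

with $L_j\to L_j-L_j(0)$ in $A_{00j}$.

For $a=1$ and $s=1$ one has $q=1-u$. For $a=0$ one has $q=\tau/\max(\tau,-s)$, and continuing the break point to $\tau=-1$ gives

$$
\begin{aligned}B_{01j}&=\int_{-1}^0L_j\,d\tau,\\ D_{01j}&=\int_{-1}^0L_j\ln(2+\tau)\,d\tau+\int_0^\infty L_j\Big[\ln\frac{2+\tau}{1+\tau}-\frac1{1+\tau}\Big]d\tau .\end{aligned}\tag{10}
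$$

Tables 1 and 2 list all the integrals and their group factors from (5). We use $\mathrm{Cl}=\mathrm{Cl}_2(\pi/3)=1.014942$, Catalan's constant $G$, and $\varphi=(1+\sqrt5)/2$.

***Table 1.*** *Graphs of type A.*

| $abj$ | factor $g^A_{abj}$ | $A_{abj}$ | value |
|---|---|---|---|
| 001 | $z^3TU_1$ | $3-\frac{\pi^2}6-\frac32\zeta_3$ | −0.44802 |
| 002 | $\frac12zTU_4$ | $7+\frac45\zeta_3-\frac{\pi^2}5(\sqrt5+4\ln\varphi)$ | −0.25167 |
| 011 | $2zYU_3$ | $3-2\zeta_3$ | 0.59589 |
| 012 | $Z_7YU_2$ | $3-\frac83\zeta_3$ | −0.20549 |
| 110 | $\frac12z^2Z_7TU_1$ | $5-\sqrt3\pi+\frac{\pi^2}{18}$ | 0.10691 |
| 111 | $Z_7TU_5$ | $5-\sqrt3\pi-\frac{\pi^2}{36}+(\sqrt3+\frac{2\pi}3)\mathrm{Cl}-\frac83\zeta_3$ | −0.03742 |
| 112 | $\frac12Z_7^3TU_1$ | integral (9) | −0.1291 |

***Table 2.*** *Graphs of types B and D.*

| $abj$ | factor $g_{abj}$ | $B_{abj}$ | $D_{abj}$ |
|---|---|---|---|
| 010 | $\frac12z^3TU_1$ | $3$ | $\frac{\pi^2}6-1=0.64493$ |
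| 011 | $zTU_6$ | $3-\frac{\pi^2}6=1.35507$ | $\frac{\pi^2}3-1+\frac54\zeta_3-\frac{\pi^2}2\ln2=0.37190$ |
| 012 | $\frac12zZ_7^2TU_1$ | $3-\frac\pi{\sqrt3}-\frac{\pi^2}9=0.08958$ | $\frac\pi{\sqrt3}-1+(4\sqrt3-\frac\pi3)\mathrm{Cl}-\frac83G-\frac76\zeta_3-\frac{2\pi}3\ln(2+\sqrt3)=0.17947$ |
| 101 | $z^2Z_7TU_1$ | $3-\sqrt3\pi+\frac{\pi^2}3=0.84847$ | $\frac\pi{\sqrt3}-1+\frac{\pi^2}9+\frac{\zeta_3}3-\frac{2\pi}3\mathrm{Cl}=0.18542$ |
| 102 | $\frac12zZ_2TU_2$ | $3-\frac{2\pi^2}3+2\sqrt3\,\mathrm{Cl}=-0.06388$ | $2\sqrt3\,\mathrm{Cl}-1-2\zeta_3=0.11175$ |
| 110 | $\frac12zXU_2$ | $5-\frac{2\pi}{\sqrt3}+\frac{\pi^2}{12}-\sqrt3\,\mathrm{Cl}=0.43694$ | $\frac{\pi^2}3-3=0.28987$ |
| 111 | $Z_7XU_3$ | $5-\sqrt3\pi+\frac{\pi^2}{18}=0.10691$ | $\frac{2\pi}{\sqrt3}-3+\frac{\pi^2}{18}+\frac83\zeta_3-\frac{4\pi}3\mathrm{Cl}=0.13002$ |
| 112 | $\frac12Z_2Z_7XU_1$ | $5-\frac{2\pi}{\sqrt3}-\frac{\pi^2}{12}-\frac{\mathrm{Cl}}{\sqrt3}=-0.03604$ | $\frac8{\sqrt3}\mathrm{Cl}-3-\frac43\zeta_3=0.08507$ |

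The factor $g$ in Table 2 belongs to the type B graph. The two type D graphs follow from it by exchanging leg 4 with leg 2 or leg 3. Full symmetrization over the three light legs turns $g=(g_1,g_2,g_3)$ into $\hat gT$, where $\hat g=(g_1+g_2+2g_3)/4$. The total type D factor is therefore $\hat gT-g$.

### Evaluation of the integrals

Most entries reduce to the following integrals over $0<u<1$ and their images under $u\to1-u$:

$$
\begin{gathered}
\int\ln\Lambda=-\omega,\qquad\int\frac{\ln\Lambda}u=-\frac{\pi^2}{18},\qquad\int\frac{\ln\Lambda+u}{u^2}=\frac\pi{\sqrt3}-1,\\
\int\frac{\ln u}\Lambda=\int\frac{3u\ln u}{\Lambda^2}=-\frac{2\,\mathrm{Cl}}{\sqrt3},\qquad\int\frac{\ln u\ln\Lambda}u=\frac23\zeta_3,\\
\int\frac{\ln u\,(\ln\Lambda+u)}{u^2}=\frac{\pi^2}{36}+\frac\pi{\sqrt3}-1-\sqrt3\,\mathrm{Cl},\\
\int\frac{\ln(1-u)\ln\Lambda}u=2\zeta_3-\frac{2\pi}3\mathrm{Cl},\qquad\int\frac{\ln^2\Lambda}u=\frac{22}9\zeta_3-\frac{8\pi}9\mathrm{Cl}.
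\end{gathered}\tag{11}
$$

All but the last follow from $\ln\Lambda=2\,{\rm Re}\,\ell$, with $\ell=\ln(1-e^{i\pi/3}u)$, and the polylogarithms at $e^{i\pi/3}$ [14].

For the last one, write $\ln^2\Lambda=4\,{\rm Re}\,\ell^2+\vartheta^2$, where $\vartheta=-2\,{\rm Im}\,\ell$ and $u=\sin\frac\vartheta2/\sin(\frac\vartheta2+\frac\pi3)$. The two parts give $\frac{16}3\zeta_3-\frac{8\pi}3\mathrm{Cl}$ and $-\frac{26}9\zeta_3+\frac{16\pi}9\mathrm{Cl}$.

The individual entries are obtained as follows.

1. For $B_{10j}$ and $B_{11j}$, the measures $(\mathcal K_B-\mathcal K_0)\,d\tau$ are $u(1+u)\,du/\Lambda$ and $u(1-u)^2(1+u)\,du/\Lambda^2$. Partial fractions lead to (11).

2. For $D_{10j}$ and $D_{11j}$, integrate by parts. The primitives of the subtracted kernels are $u-1-\ln\Lambda-\tau\ln(1-u)$ and $2u-1-u/\Lambda-(\tau+2)\ln\Lambda$. Both vanish at the two endpoints.

3. For $A_{110}$ and $A_{111}$, put $x=1/(1+\tau)$. The measure becomes $-[\ln\Lambda(x)+x(1-x)]\,dx/x^2$, which again leads to (11). The same substitution gives $A_{011}=2-\sum_{m\ge1}(H_{m+1}-1)/m^2$, with harmonic numbers $H_m$.

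4. A subtracted kernel $\sum_{n\ge2}k_nu^n$ integrates against $L_2-2$ to
$$-\sum_{n\ge2} k_n\big[(n-1)^{-2}+2n^{-2}+(n+1)^{-2}\big].$$
This gives $A_{012}$ and the part of $D_{012}$ with $\tau>0$. For $\tau<0$, put $\tau=-4\sin^2\frac\theta2$, so that $L_2=2-\theta\cot\frac\theta2$ with $0<\theta<\pi/3$.

5. The remaining integrals in (10) are classical. The one for $D_{011}$ uses $\int_0^1\frac{\ln x\ln(1+x)}{1-x}dx=\zeta_3-\frac{\pi^2}4\ln2$.

6. A Mellin transformation gives $A_{00j}=\sum_{n\ge1}(-1)^{n+1}\chi_j'(n)$, where
$$\chi_1(x)=\frac1{x(x+1)^2},\qquad \chi_2(x)=\frac{\Gamma(x+1)^2}{x(x+1)\Gamma(2x+2)}.$$
For $j=2$ one can instead write the kernel as the principal value of $\int_0^1ds\,[(\tau-s)^{-1}-\tau^{-1}]$ and put $s=(1-w)^2/w$. This yields
$$A_{002}=6-\int_{\varphi^{-2}}^1\frac{(1+w)^2}{w^2}\Big[\frac{\pi^2}3-\frac12\ln^2w-2\,\mathrm{Li}_2(w)\Big]dw .$$
The known polylogarithms at $\varphi^{-2}$ [14] give the closed form, which agrees with the series.

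Only $A_{112}$ is left as an integral. Its quoted value follows from the trapezoidal rule in $\ln\tau$ with unit step.

The first term of (4) requires the two-loop self-energy $\frac16\eta^2\lambda_{1abc}\lambda_{1abc}\Sigma_j(s)$, where $j$ counts its heavy lines. It enters through $r_j=\Sigma_j(1)-\Sigma_j(0)-\Sigma_j'(1)$. Contracting the vertices gives $R_S\Gamma_S(0)/M^2=1+\eta^2\mathcal R$, with

$$
\mathcal R=3z^2r_0+(2Z_3^2+2Z_3Z_4+2Z_4^2+3Z_5^2)\,r_1+9Z_7^2r_2+3Z_2^2r_3 .\tag{12}
$$

Up to a term linear in $s$, $\Sigma_0=-\frac s2\ln(-s)$, so $r_0=\frac12$. For $j\ge1$ we have $\Sigma_j=\int d\tau\,qL_{j-1}$ with $a=1$, and $\partial_sq=u^2/(1+u)$ at $s=1$. Hence

$$r_j=\int_0^1du\,L_{j-1}\,\frac{u(1-u)(1-2u)}{\Lambda},$$

and (11) gives

$$
r_1=\frac32-\frac{\pi^2}6,\qquad r_2=\frac52-\frac{2\pi}{\sqrt3}+\frac{\pi^2}9,\qquad r_3=\frac72-2\sqrt3\,\mathrm{Cl}.\tag{13}
$$

### The two-loop amplitudes

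Collecting all terms, $\mathcal F=zT+\eta\mathcal F^{(1)}+\eta^2\mathcal F^{(2)}$, with

$$
\boxed{\ \mathcal F^{(2)}=z\mathcal R\,T+\mathcal C+\sum_{\text{Table 1}}A\,g^A+\sum_{\text{Table 2}}\big[(B-D)\,g+D\,\hat g\,T\big].\ }\tag{14}
$$

This determines all six two-boson amplitudes listed at (2). For the four-fermion decay, the projections (2) give

$$
\begin{aligned}
F_W={}&z-\eta\big[z(Z_3+3Z_4+4Z_5)+\omega Z_7(3Z_3+Z_4)\big]\\
&+\eta^2Z_7\big[1.534Z_3^2+2.751Z_3Z_4+3.431Z_3Z_5+0.941Z_4^2+1.068Z_4Z_5-0.434Z_5^2\\
&\qquad\quad+Z_2(-0.012Z_3+0.492Z_4+0.425Z_5)-1.420Z_7^2\big]\\
&+\eta^2z\big[6.043Z_3^2+21.667Z_3Z_4+26.128Z_3Z_5+12.100Z_4^2+42.415Z_4Z_5+23.589Z_5^2\\
&\qquad\quad+Z_2(0.479Z_3+0.080Z_4-0.144Z_5)-0.048Z_2^2\\
&\qquad\quad+12.184Z_7^2+23.551zZ_7+83.093z^2\big],
\end{aligned}\tag{15}
$$

$$
\begin{aligned}
F_Z-F_W=(Z_4-Z_5)\Big\{&\eta\,(z-\omega Z_7)+\eta^2Z_7\,(0.998Z_3+0.244Z_4+0.240Z_5-0.571Z_2)\\
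&+\eta^2z\,(-5.121Z_3-1.000Z_4+5.156Z_5+0.176Z_2)\Big\}.
\end{aligned}\tag{16}
$$

The following checks hold.

- The subtracted kernels integrate to the one-loop bubble differences, $1$ or $\omega$, for types A and B with a heavy line. They integrate to zero for type D.
- The group factors reproduce the one-loop beta functions. For example, $TY+2U_3=(3Z_3+4Z_4+5Z_5)T$ and $TX+2U_2=(6Z_3+4Z_4+2Z_5)T$.
- For general $\mu$, each $L_j$ acquires $\ln\mu^2$. In the $Z_7Z_3^2$ term of $F_W$ this produces $[3(1+\omega)+6\omega+6\omega]\ln\mu^2$. The running of the couplings in the one-loop graphs gives $-(3+15\omega)\ln\mu^2$, which cancels it. The same cancellation holds for all $z$-independent terms of (16).
- The difference (16) vanishes at $Z_4=Z_5$, as custodial symmetry requires [15].

### The width near alignment

Equations (1), (15) and (16) give a non-negative width that is complete through NNLO in our approximation. For $z=O(\eta)$, where the tree and one-loop terms compete, the width is correct including the relative order $\eta$. Squaring the one-loop amplitude gives only the leading term there.

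Put $\bar F=(2F_W+F_Z)/3$. Then $2|F_W|^2+|F_Z|^2=3|\bar F|^2+\frac23|F_Z-F_W|^2$, and (2) gives, to all orders,

$$
\Gamma_{H\to4f}=\frac{3v^2}{32\pi M}|\bar F|^2+\frac43\,\Gamma_{H^+\to W^+Z}\ \ge\ \frac43\,\Gamma_{H^+\to W^+Z}.\tag{17}
$$

To leading order, $\bar F$ vanishes at

$$z_0=\tfrac13\eta\omega Z_7(9Z_3+4Z_4-Z_5).$$

To the same accuracy the truncated NLO width is proportional to $z(z-2z_0)$. It is therefore negative for all $z$ between $0$ and $2z_0$.

The true minimum lies at the zero of $\bar F$, up to corrections of relative order $\eta^2$ in the width. Inserting $z_0$ into (16) gives

$$
\min_{c_{\beta-\alpha}}\Gamma_{H\to4f}=\frac{v^2\eta^2\omega^2(Z_4-Z_5)^2Z_7^2}{48\pi M}\Big[1-\eta\,(16.72Z_3+5.28Z_4+1.91Z_5-6.13Z_2)+O(\eta^2)\Big].\tag{18}
$$

At exact alignment, and for $Z_4=Z_5=0$, Eq. (15) gives

$$
\Gamma_{H\to4f}=\frac{27v^2\eta^2\omega^2Z_3^2Z_7^2}{32\pi M}\Big[1-\eta\Big(5.49Z_3-0.04Z_2-5.08\frac{Z_7^2}{Z_3}\Big)+O(\eta^2)\Big].\tag{19}
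$$

Table 3 compares the successive approximations at one parameter point.

***Table 3.*** *The width $\Gamma_{H\to4f}$ from (15), in units of $10^{-4}\cdot3v^2/(32\pi M)$, for $Z_3=4$, $Z_2=Z_7=2$, $Z_4=Z_5=0$.*

| $z$ | LO | truncated NLO | amplitude through one loop, squared | amplitude through two loops, squared |
|---|---|---|---|---|
| −0.10 | 100 | 151.5 | 158.2 | 155.9 |
| 0 | 0 | 0 | 8.01 | 7.18 |
| 0.02 | 4 | −7.52 | 0.78 | 0.52 |
| 0.04 | 16 | −7.45 | 1.14 | 1.55 |
| 0.10 | 100 | 38.3 | 47.8 | 50.8 |

The two-loop term changes the width by about 10% at alignment. At the two points where the truncated NLO width is negative, it changes the squared one-loop result by about a third.

### Scale factors

Normalize $\kappa_V^2$ to the tree-level width of a SM Higgs boson of the same mass. Then

$$\kappa_V^2=\frac{v^4|F_V|^2}{M^4},\qquad \frac{\kappa_Z^2}{\kappa_W^2}=\Big|\frac{F_Z}{F_W}\Big|^2 .$$

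For $Z_4=Z_5$ all vertices are $O(4)$ invariant, so $f_3=0$ and the ratio equals 1 to all orders. Otherwise its deviation from 1 is given by (16).

The value near 4 in [1] comes from dividing the widths of a 600 GeV boson by those of the 125 GeV SM boson. The tables there give $\Gamma_{WW}/\Gamma_{ZZ}=2.05$ for $H$ and $8.00$ for the reference, and $8.00/2.05=3.9$. The tree-level SM ratio at 600 GeV is 2.06. With that reference, the same numbers give $\kappa_Z^2/\kappa_W^2\approx1$.

## 3. Conclusions

We have extended the THDM prediction for $H\to WW/ZZ\to4f$ from one to two loops in the scalar couplings, for a heavy second doublet. The results are as follows:

- the two-loop amplitude is given by (14) for arbitrary real quartic couplings, with all constants but one in closed form;
- the width is non-negative and consistent at NNLO, including the region where the NLO width is negative;
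- the loop-induced width at alignment and the minimum over the mixing angle are known with their first corrections, (19) and (18);
- $\Gamma_{H\to4f}\ge\frac43\Gamma_{H^+\to W^+Z}$ to all orders, and (18) saturates this bound to the stated accuracy;
- $\kappa_Z^2/\kappa_W^2$ differs from 1 only through $Z_4-Z_5$, and the difference is now known at two loops.

These statements hold in the approximation of Section 2. Gauge, Yukawa, $m_h$ and $v/M$ effects are known at one loop [3–5] and can exceed the two-loop term. They must be included, with the mixing angle converted to the definition (3), in a comparison with data. The two parameter sets of [1] have large mass splittings and lie outside the decoupling regime, so we do not give new values for them.
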